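# Stability of a Quantum Harmonic Oscillator in a Monochromatic Wave of Arbitrary Amplitude and Irrational Frequency

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum harmonic oscillator in a travelling wave is considered at a prescribed wave frequency Ω and a prescribed amplitude ε. For every irrational Ω and every ε, it is proved that the quasienergy spectrum is pure point and that all moments of the energy of a smooth initial state stay bounded for all times. The only exclusion is a set of values of the dimensionless Planck constant h of Hausdorff dimension zero. No smallness of ε and no Diophantine condition on Ω is needed. The resonances are removed by the wave-induced shift of the n-th level, which is of order 1/n and oscillates rapidly with h. In a weak wave, the probability to remain in the ground state is at least 1 − Cε² at all times, for h outside a set of measure smaller than any power of ε. At integer and half-integer Ω this stability fails.

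## I. Introduction

An ion in a linear trap can serve as a quantum device only while its motion stays cold. It is therefore important to know whether a periodic laser field, acting for an unlimited time, can heat it without bound. At an incommensurate frequency the unperturbed quasienergies are dense, so every level is nearly resonant with infinitely many others. Neither finite-order perturbation theory nor a computation in a truncated basis can decide the question.

The simplest model is a harmonic oscillator in a monochromatic wave. Berman, James and Kamenev [1] studied its quantum ground state (QGS) using the resonance approximation and numerically computed quasienergy (QE) states. They concluded that the QGS is stable in a weak wave at finite detuning, and found that the QE states spread when the wave is strong.

The rigorous stability problem for the driven oscillator goes back to Enss and Veselić [2]. Pure point spectrum was proved for various classes of small perturbations in Refs. [3–7]. The closest result is that of Liang and Luo [6], whose class contains the monochromatic wave. They obtain pure point spectrum and bounded energy when the amplitude is small and the frequency lies in a Cantor set that depends on the perturbation.

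For perturbations of arbitrary size in a symbol class, which does not contain cos kx, growth slower than any power of time is known under non-resonance conditions [8]. Resonant perturbations can give polynomial growth [9]. At rational frequencies a compactness argument gives pure point spectrum [2,10], but no bound on the energy.

In this paper both the frequency and the amplitude are prescribed in advance. The amplitude is arbitrary, and the frequency may be any irrational number, including a Liouville number. Two properties of the wave make this possible. It exchanges one photon at a time, so a calculation of finite order meets only finitely many denominators. It also shifts the high levels by an amount that oscillates rapidly with the wave number. The wave number can therefore take over the role that the frequency plays in Refs. [3–7].

Some of the tools are borrowed. The exclusion of double resonances, and the use of algebraic degree bounds for it, come from the theory of Anderson localization [11,12]. The summation over eigenfunctions follows the idea of Ref. [13]. Transversality through higher derivatives is familiar from KAM theory [14].

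In Sec. II the results are stated and the QE problem is written as a chain in the photon number. In Sec. III the shift of the high levels is calculated. In Sec. IV it is shown that, for most wave numbers, a QE state cannot occupy two distant parts of the chain. The bound on the energy at arbitrary amplitude is derived in Sec. V, and the QGS in a weak wave is treated in Sec. VI.

## II. Quasienergy states in the photon representation

We measure energy in units of ħω and time in units of 1/ω, where ω is the oscillator frequency. Up to a constant, the Hamiltonian of Ref. [1] is

$$H(t)=N+\frac{\epsilon}{h}\cos(\eta X-\Omega t)=N+g\left(e^{-i\Omega t}D+e^{i\Omega t}D^{-1}\right).\tag{1}$$

Here $N=a^\dagger a$, $X=a+a^\dagger$, $D=e^{i\eta X}$ and $g=\epsilon/4\eta^2$. The Lamb–Dicke parameter is $\eta=\sqrt{h/2}$, and $\Omega>0$ is the ratio of the wave and oscillator frequencies.

Let $U(t)$ be the evolution operator, $T=2\pi/\Omega$, and $P_0(t)=|\langle0|U(t)|0\rangle|^2$. Let $\mathcal H^s$ be the space with norm $\|(N+1)^s\psi\|$.

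**Theorem 1.** *Let Ω be irrational and let ε be any real number. For all η > 0 outside a set of Hausdorff dimension zero, depending on Ω and ε, the following hold for every s ≥ 0:*

*i) $U(T)$ has an orthonormal basis of eigenvectors belonging to $\mathcal H^s$;*

*ii) $\sup_{t\in\mathbb R}\|U(t)\|_{\mathcal H^s\to\mathcal H^s}<\infty$.*

*More generally, for each s ≥ 0 and 0 < d < 1 there is an integer q(s,d) with the following property. If $k\Omega\notin\mathbb Z$ for $1\le k\le q$, then for any ε, i) and ii) hold for this s outside a set of dimension at most d.*

**Theorem 2.** *Let Ω be irrational, let $I\subset(0,\infty)$ be a compact interval, and let p ≥ 1. There is a constant C such that, for every sufficiently small ε,*

$$\inf_{t\in\mathbb R}P_0(t)\ge1-C\epsilon^2$$

*for all η ∈ I outside a set of measure at most $C|\epsilon|^p$.*

**Theorem 3.** *If 2Ω is an integer, then $\limsup_{\epsilon\to0}\inf_tP_0(t)<1$ for all η > 0 outside a discrete set.*

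The case ε = 0 is trivial. From now on we fix a compact interval $I\subset(0,\infty)$ and a bound $0<|\epsilon|\le\epsilon_*$, where $\epsilon_*$ is arbitrary. Constants $C,c>0$ may depend on $I$, Ω, $\epsilon_*$ and fixed exponents. Unless stated otherwise, they do not depend on η ∈ I or on ε. We write $\langle x\rangle=1+|x|$.

The substitution $\psi(t)=e^{-iEt}u(t)$, with $u(t)=\sum_m e^{-im\Omega t}u_m$, turns the Schrödinger equation into $Ku=Eu$. Here $K=K_0+gV$ acts on $\ell^2(\mathbb Z;L^2(\mathbb R))$ by

$$(K_0u)_m=(N-m\Omega)u_m,\qquad (Vu)_m=Du_{m-1}+D^{-1}u_{m+1}.\tag{2}$$

We call $u_m$ the $m$-th block of $u$, and write $K_M$ for the restriction of $K$ to the blocks $|m|\le M$. A solution of $Ku=Eu$ is called *tempered* if

$$[u]:=\sup_m\|u_m\|/\langle m\rangle<\infty .$$

Two standard facts will be used.

i) A shift of the blocks shifts $K$ by Ω, and $K$ is pure point if and only if $U(T)$ is [15]. In that case there are orthonormal eigenvectors $u^j$ of $K$, with $E_j\in[0,\Omega)$, such that

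$$U(t)=\sum_je^{-iE_jt}|u^j(t)\rangle\langle u^j(0)|.\tag{3}$$

ii) The operator $\langle m\rangle^{-1}(K_0-i)^{-1}$ is Hilbert–Schmidt, and hence so is $\langle m\rangle^{-1}1_{[-\Omega,\Omega]}(K)$. By the generalized eigenfunction expansion [16], a nonzero tempered solution exists for spectrally almost every $E\in[-\Omega,\Omega]$. The same Hilbert–Schmidt bound gives

$$\sum_j[u^j]^2\le C\tag{4}$$

for any orthonormal family of eigenvectors with $|E_j|\le\Omega$.

The first estimate says that the $m$-th block is concentrated on the levels $n\approx m\Omega$.

**Lemma 1.** *Let $|E|\le\Omega+3$ and let $j\ge0$ be an integer. A tempered solution satisfies*

$$\|(N-m\Omega)^ju_m\|\le C_j\langle m\rangle^{1+j/2}[u].$$

*A normalized eigenvector $v$ of $K_M$ with eigenvalue $E$ satisfies $\|(N-m\Omega)^jv_m\|\le C_jM^{j/2}$. Moreover, $D^{\pm1}$ is bounded on every $\mathcal H^s$, $s\ge 0$.*

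*Proof.* Put $Y_m=|N-m\Omega|+\langle m\rangle^{1/2}$, so that $\sqrt{N+1}\le CY_m$. We have

$$D^{\mp1}ND^{\pm1}=N\pm i\eta(a^\dagger-a)+\eta^2 .$$

Thus $D^{\mp1}(N-m\Omega)D^{\pm1}$ is a tridiagonal matrix with entries bounded by $CY_m$. Neighbouring values of $Y_m$ are comparable, so $Y_m^jD^{\pm1}Y_{m'}^{-j}$ is uniformly bounded for $|m-m'|\le1$. The case $m=m'=0$ and interpolation give the last assertion.

The equation now yields

$$\|Y_m^{j+1}u_m\|\le C\langle m\rangle^{1/2}\max_{|m'-m|\le1}\|Y^j_{m'}u_{m'}\|,$$

and the same for $v$. Induction on $j$ completes the proof. ∎

The second estimate says that the coupling between high levels is weak at any amplitude. We use antinormal ordering and the coherent states $|\alpha\rangle$:

$$\langle n'|e^{i\eta(\bar\zeta a+\zeta a^\dagger)}|n\rangle=e^{\eta^2|\zeta|^2/2}\int\frac{d^2\alpha}{\pi}\langle n'|\alpha\rangle\langle\alpha|n\rangle\,e^{2i\eta\,\mathrm{Re}(\bar\zeta\alpha)}.\tag{5}$$

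**Lemma 2.** *Let $w_y=\langle N-y\rangle^{-1/2}$. If $|y-y'|\le\Omega$, then*

$$\|w_yD^{\pm1}w_{y'}\|\le C\langle y\rangle^{-1/5}.\tag{6}$$

*On the circle, with $w=\langle-i\partial_\varphi\rangle^{-1/2}$ and ρ ≥ 2,*

$$\|we^{\pm i\rho\cos\varphi}w\|\le C\rho^{-1/2}\log\rho.\tag{7}$$

*Proof.* It suffices to take $y'=y$. For $y\le0$ we have $\|w_y\|^2\le\langle y\rangle^{-1}$, so only large positive $y$ matters. By Eq. (5),

$$|\langle n'|D^{\pm1}|n\rangle|\le\frac{e^{\eta^2/2}}{\sqrt{n!\,n'!}}\int_0^\infty e^{-x}x^{(n+n')/2}\,|J_{n'-n}(2\eta\sqrt x)|\,dx .$$

The weight $e^{-x}x^{(n+n')/2}/\sqrt{n!\,n'!}$ has total mass at most one, by the Schwarz inequality.

Let $|n-y|,|n'-y|\le c\sqrt y$, with $c$ small. By Chebyshev's inequality the region $x<y/4$ has weight $O(1/y)$. Elsewhere we use the standard bound $|J_l(\rho)|\le C\rho^{-1/2}$ for $|l|\le\rho/2$. These matrix elements are therefore $O(y^{-1/4})$, and this part of $w_yD^{\pm1}w_y$ has Hilbert–Schmidt norm $O(y^{-1/4}\log y)$. On the other levels $w_y\le Cy^{-1/4}$. This proves (6).

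The same splitting, at Fourier index $|l|=\rho/4$, proves (7). ∎

## III. Shift of the high oscillator levels

Fix an integer $Q\ge4$ and assume that

$$\Delta:=\tfrac14\min_{1\le k\le2Q}\operatorname{dist}(k\Omega,\mathbb Z)>0.\tag{8}$$

This is the only condition on Ω used in Secs. III–V.

Let $e_n$ be the vector $|n\rangle$ placed in the block $m=0$. For complex $|z|\le2\Delta$, let $G(z)$ be the inverse of $K_0-n-z$ on the part of the blocks $|m|\le2Q$ orthogonal to $e_n$, and zero elsewhere. Define

$$\Sigma_n(z)=g\sum_{j=0}^{Q-1}\langle e_n,V(-gG(z)V)^je_n\rangle,\qquad\kappa_n=|\epsilon|\langle n\rangle^{-1/5}.\tag{9}$$

Only odd $j$ contribute. With $W=\langle K_0-n\rangle^{-1/2}$, the operator $W^{-1}G(z)W^{-1}$ is bounded, by (8). By Lemma 2, $\|gWVW\|\le C\kappa_n$ on these blocks. Since $We_n=e_n$, the $j$-th term of (9) is $O(\kappa_n^{j+1})$. Cauchy's estimate then gives $|\Sigma_n|+|\partial_z\Sigma_n|\le C\kappa_n^2$ for $|z|\le\Delta$.

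We call $n$ *regular* if $\kappa_n$ is below a fixed constant which ensures $|\Sigma_n|\le\Delta$ and $|\partial_z\Sigma_n|\le1/2$ there. All large $n$ are regular, and for small ε all $n$ are. For regular $n$, the *level shift* $\lambda_n(\eta)$ is the unique solution of $z=\Sigma_n(z)$ in $[-\Delta,\Delta]$. On this interval

$$|z-\Sigma_n(z)|\ge\tfrac12|z-\lambda_n|.\tag{10}$$

**Lemma 3.** *For regular $n$, $|\partial_\eta^k\lambda_n|\le C_k\epsilon^2\langle n\rangle^{k/2}$ for every $k\ge 0$. Put $b=g^2\Omega/\sin\pi\Omega$. As $n\to\infty$, uniformly in η and ε,*

$$\lambda_n=\frac bn\left[\cos(4\eta\sqrt n)+O(n^{-1/5})\right],\tag{11}$$

$$\begin{aligned}\partial_\eta^3\lambda_n&=4^3b\,n^{1/2}\left[\sin(4\eta\sqrt n)+O(n^{-1/10})\right],\\ \partial_\eta^4\lambda_n&=4^4b\,n\left[\cos(4\eta\sqrt n)+O(n^{-1/10})\right].\end{aligned}\tag{12}$$

*Proof.* We have $\Sigma_n(0)=g^2S_2+g^4S_4+O(\kappa_n^6)$, where $S_r=-\sum_\sigma T_\sigma$ and

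$$T_\sigma=\langle n|D^{\sigma_r}R_{m_{r-1}}\cdots R_{m_1}D^{\sigma_1}|n\rangle .$$

The sum runs over signs $\sigma_1,\dots,\sigma_r$ with zero total, and $m_j=\sigma_1+\dots+\sigma_j$. Here $R_m=(N-n-m\Omega)^{-1}$, with the level $n$ omitted when $m=0$. Lemma 2 alone does not show that $S_4$ is smaller than $S_2$. A cancellation is needed, and we find it in the time representation.

*i) Integral representation.* We have

$$R_m=\int_0^{2\pi}\gamma_m(t)e^{-it(N-n)}\frac{dt}{2\pi}.$$

The kernels are $2\pi$-periodic, and on $(0,2\pi)$ they equal

$$\gamma_m(t)=-\frac{\pi e^{im\Omega(t-\pi)}}{\sin\pi m\Omega}\quad(m\ne0),\qquad\gamma_0(t)=i(\pi-t).$$

Their Fourier coefficients are $O(1/\langle l\rangle)$, and $\gamma_{-m}(t)=-\gamma_m(-t)$.

Let $D(\varphi)=e^{i\varphi N}De^{-i\varphi N}$. The multiplication rule for displacement operators gives

$$D(\varphi_r)^{\sigma_r}\cdots D(\varphi_1)^{\sigma_1}=e^{i\eta^2\Phi}e^{i\eta(\bar\zeta a+\zeta a^\dagger)},$$

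$$\zeta=\sum_j\sigma_je^{i\varphi_j},\qquad\Phi=\sum_{i<j}\sigma_i\sigma_j\sin(\varphi_j-\varphi_i).$$

We apply Eq. (5) and absorb the argument of α into a common shift of the $\varphi_j$. The result is

$$T_\sigma=\mathbb E\int_{\mathbb T^r}\Gamma\,e^{\eta^2|\zeta|^2/2+i\eta^2\Phi}\,e^{i\rho\Psi}\,d\varphi,$$

$$\Gamma=\prod_{j=1}^{r-1}\gamma_{m_j}(\varphi_{j+1}-\varphi_j),\qquad\Psi=\sum_j\sigma_j\cos\varphi_j .$$

Here $d\varphi$ is the normalized measure, $\rho=2\eta\sqrt x$, and $\mathbb E$ is the average over $x>0$ with density $e^{-x}x^n/n!$.

In $T_{-\sigma}$ substitute $\varphi_j\to\pi-\varphi_j$. This restores Ψ and $|\zeta|$, and gives $-\Gamma$ and $-\Phi$. Hence

$$T_\sigma+T_{-\sigma}=2i\,\mathbb E\int_{\mathbb T^r}\Gamma\,e^{\eta^2|\zeta|^2/2}\sin(\eta^2\Phi)\,e^{i\rho\Psi}\,d\varphi.\tag{13}$$

*ii) Second order.* For $r=2$, integrate (13) over the common angle and put $\varphi_2-\varphi_1=\pi+2\chi$. This gives

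$$S_2=-\frac4{\sin\pi\Omega}\,\mathbb E\int_0^{\pi/2}\sin(2\Omega\chi)\sin(\eta^2\sin2\chi)\,e^{2\eta^2\cos^2\chi}J_0(2\rho\cos\chi)\,d\chi .$$

With $y=\cos\chi$ and $z=2\rho$, the integral becomes

$$\int_0^1y\sqrt{1-y^2}\,\beta(y)J_0(zy)\,dy .$$

The function β is smooth on $[0,1]$, because $\sin(2\Omega\chi)/\sin\chi$ is even and analytic. Also $\beta(1)=4\Omega\eta^2e^{2\eta^2}$.

By Sonine's integral, the constant $\beta(1)$ contributes $\beta(1)(\sin z-z\cos z)/z^3$. The rest is $\int_0^1yf(y)J_0(zy)\,dy$, where $f$ is $(1-y^2)^{3/2}$ times a smooth function. Two integrations by parts turn it into

$$-z^{-2}\int_0^1(yf')'J_0(zy)\,dy=O(z^{-5/2}).$$

Therefore

$$S_2=\frac{\beta(1)}{\sin\pi\Omega}\,\mathbb E\,\frac{\cos2\rho}{\rho^2}+O(n^{-5/4}).$$

The last average equals $(4\eta^2n)^{-1}\mathbb E'\cos(4\eta\sqrt x)$, where $\mathbb E'$ has density $e^{-x}x^{n-1}/(n-1)!$. Replacing $\sqrt x$ by $\sqrt n+(x-n)/(2\sqrt n)$ costs at most $(x-n)^2/(2n^{3/2})$, whose mean is $O(n^{-1/2})$. Since $\mathbb E'e^{i\xi x}=(1-i\xi)^{-n}$, we get

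$$\mathbb E'e^{4i\eta\sqrt x}=e^{4i\eta\sqrt n-2\eta^2}+O(n^{-1/2}).$$

The exponential factors cancel, and

$$S_2=\frac{\Omega\cos(4\eta\sqrt n)}{n\sin\pi\Omega}+O(n^{-5/4}).\tag{14}$$

*iii) Fourth order.* Consider first any integral of the form

$$\int_{\mathbb T^r}F(\varphi)\prod_{j=1}^{r-1}k_j(\varphi_{j+1}-\varphi_j)\prod_{j=1}^re^{i\rho\nu_j\cos\varphi_j}\,d\varphi,\qquad\nu_j\in\{\pm1,\pm2\},\tag{15}$$

where $F$ is smooth and the $k_j$ have Fourier coefficients $O(1/\langle l\rangle)$. For ρ ≥ 2 it is $O(\rho^{-r/2}\log^r\rho)$.

Indeed, expand $F$ in a Fourier series. Each term is the matrix element, between constant functions, of an alternating product of convolutions $k_j$ and multiplications by $e^{il_j\varphi}e^{i\rho\nu_j\cos\varphi}$. The operators $w^{-1}k_jw^{-1}$ are bounded, and $\|w^{-1}e^{il\varphi}w\|\le\langle l\rangle^{1/2}$. Applying (7) $r$ times and summing the series proves the bound.

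Now take $r=4$ in (13), and write $e^{\eta^2|\zeta|^2/2}\sin(\eta^2\Phi)=F\Phi$ with $F$ smooth. We have

$$\Phi=\sum_jc_j\sigma_j\sin\varphi_j,\qquad c_j=\sum_{i<j}\sigma_i\cos\varphi_i-\sum_{i>j}\sigma_i\cos\varphi_i .$$

Thus $\Phi e^{i\rho\Psi}=(i/\rho)\sum_jc_j\partial_je^{i\rho\Psi}$, where $c_j$ does not depend on $\varphi_j$. Integration by parts turns the integral in (13) into

$$-\frac i\rho\int e^{i\rho\Psi}\sum_jc_j\partial_j(\Gamma F)\,d\varphi .$$

Apart from a term $2\pi i\,\delta(t)$, the derivative $\gamma_m'$ equals $im\Omega\gamma_m$ for $m\ne0$, and $-i$ for $m=0$. So all terms without a delta function have the form (15) with $r=4$.

The delta function $\delta(\varphi_{j+1}-\varphi_j)$ comes with the coefficient

$$c_{j+1}-c_j=\sigma_j\cos\varphi_j+\sigma_{j+1}\cos\varphi_{j+1}.$$

If $\sigma_{j+1}=-\sigma_j$, this coefficient vanishes on the support of the delta function. If $\sigma_{j+1}=\sigma_j$, the two variables merge into one with $\nu=\pm2$, and we obtain (15) with $r=3$.

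The integral in (13) is therefore $O(\rho^{-5/2}\log^3\rho)$ for ρ ≥ 2, and it is bounded for ρ ≤ 2. In both cases it is $O(\rho^{-12/5})$, so $S_4=O(n^{-6/5})$.

Together with (14), this gives (11) for $\Sigma_n(0)$ in place of $\lambda_n$. By (10), $\lambda_n=O(\epsilon^2/n)$. Hence $|\lambda_n-\Sigma_n(0)|\le C\kappa_n^2|\lambda_n|=O(\epsilon^2n^{-7/5})$, and (11) follows.

*iv) Derivatives.* We have $\partial_\eta D=iXD$, and $X$ maps $\mathcal H^{s+1/2}$ to $\mathcal H^s$. The operators $D^{\pm1}$ and the blocks of $G(z)$ are uniformly bounded on each $\mathcal H^s$. Consequently

$$|\partial_\eta^k\partial_z^j\Sigma_n|\le C_{k,j}\,\epsilon^2\langle n\rangle^{k/2}.$$

Implicit differentiation of $\lambda_n=\Sigma_n(\lambda_n)$ gives the first assertion of the lemma.

Let $f=\lambda_n-(b/n)\cos(4\eta\sqrt n)$. In the supremum norm on $I$, $\|f\|\le C\epsilon^2n^{-6/5}$ and $\|f^{(48)}\|\le C\epsilon^2n^{24}$. We use the Landau–Kolmogorov inequality

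$$\|f^{(k)}\|\le C\left(y^{-k}\|f\|+y^{48-k}\|f^{(48)}\|\right),\qquad 0<y\le|I|,$$

with $y=n^{-1/2-1/40}$. It gives $\|f^{(k)}\|\le C\epsilon^2n^{k/2-11/10}$ for $k\le4$. Since $|b|$ is comparable to $\epsilon^2$, this proves (12). ∎

## IV. Resonances between distant levels

A *site* is a pair $(n,m)$ with $n\ge0$ and $|n-m\Omega|\le\Omega+1$. For regular $n$, its approximate quasienergy is

$$\Lambda_{n,m}=n-m\Omega+\lambda_n .$$

We say that the block $m$ is *τ-resonant* at $E$ if $|E-\Lambda_{n,m'}|\le\tau$ for some site with $|m'-m|\le Q$.

**Lemma 4.** *Let $u$ be a tempered solution with $|E|\le\Omega$, and let $0<\tau\le1$. Suppose that all sites with $|m'-m|\le Q$ are regular and that $m$ is not τ-resonant. Then, with $\kappa_m=|\epsilon|\langle m\rangle^{-1/5}$,*

$$\|u_m\|\le C\tau^{-1}\kappa_m^{Q-1}\langle m\rangle[u].\tag{16}$$

*Proof.* Suppose first that $|n-m'\Omega-E|>\Delta$ for all $n$ and all $|m'-m|\le Q$. On these blocks $u=-g(K_0-E)^{-1}Vu$. Iterate this identity $Q$ times, starting at $m$. Of the resulting factors $gV$, $Q-1$ stand between two resolvents, and each contributes $C\kappa_m$ by Lemma 2. This proves (16).

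Otherwise there is a site $(n,m')$ with $|m'-m|\le Q$ for which $z=E+m'\Omega-n$ satisfies $|z|\le\Delta$. Then $\langle n\rangle$ is comparable to $\langle m\rangle$. Put $v_k=u_{m'+k}$ and $c_0=\langle e_n,v\rangle$, so that $Kv=(n+z)v$. On the blocks $|k|\le2Q$,

$$v=c_0e_n-gG(z)Vv.\tag{17}$$

Iterating $Q$ times, we find on the blocks $|k|\le Q$

$$v=c_0\sum_{j=0}^{Q-1}(-gG(z)V)^je_n+O\!\left(\kappa_m^{Q-1}\langle m\rangle[u]\right).\tag{18}$$

The component of the equation along $e_n$ is $zc_0=g\langle e_n,Vv\rangle$. Inserting (18) gives

$$|z-\Sigma_n(z)|\,|c_0|\le C\kappa_m^{Q-1}\langle m\rangle[u].$$

By (10), $|z-\Sigma_n(z)|\ge|E-\Lambda_{n,m'}|/2>\tau/2$. This bounds $c_0$, and (18) gives (16). ∎

Next we use the oscillation of $\lambda_n$. A real function μ on a subinterval of $I$ is called *slow relative to $n$* if

$$|\partial_\eta^k\mu|\le0.6\,|b|\,4^kn^{k/2-1},\qquad k=3,4 .$$

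By (12), $\lambda_{n'}$ is slow relative to $n$ when $n'$ is large and $n'\le n/4$.

**Lemma 5.** *There is $n_0$ with the following property. Let $n\ge n_0$, let μ be slow relative to $n$, and let $0<\tau\le\epsilon^2$. For any constant $y$, the set where $|\lambda_n-\mu-y|\le3\tau$ is covered by $C\sqrt n$ intervals of length $C(\tau/\epsilon^2)^{1/4}$.*

*Proof.* Divide $I$ into $O(\sqrt n)$ pieces, on each of which either $|\sin4\eta\sqrt n|$ or $|\cos4\eta\sqrt n|$ is at least $2^{-1/2}>0.7$. On each piece, by (12), the function $f=\lambda_n-\mu-y$ has $|f^{(k)}|\ge c\epsilon^2$ for $k=3$ or for $k=4$.

By Rolle's theorem, the set $|f|\le3\tau$ has a bounded number of components in the piece. The $k$-th divided difference of $f$ at equally spaced points of a component shows that its length is at most $C(\tau/\epsilon^2)^{1/k}$. ∎

Now fix exponents

$$0<\theta\le\tfrac1{100},\qquad B\ge14,\qquad Q\ge1+20B/\theta.\tag{19}$$

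Let $L$ be a power of two with $L\ge|\epsilon|^{-20}$ and $L\ge L_0$, where $L_0$ is a large constant independent of ε. Put $M=\lceil L^\theta\rceil$ and $\tau=L^{-B}$.

A site is called *high* if $L-Q\le|m|\le2L+Q$, and *intermediate* if $M-Q\le|m|\le L/8+Q$. All these sites are regular, and there are $O(L)$ of them.

Let $\mathcal B_L$ be the set of η ∈ I for which the value $\Lambda_{n,m}$ of some high site lies within 2τ of either

i) the value $\Lambda_{n',m'}$ of an intermediate site, or

ii) the spectrum of $K_M$.

**Lemma 6.** *The set $\mathcal B_L$ is covered by $CL^{8\theta}$ intervals of length $2L^{-1/10}$ together with $CL^3$ intervals of length $CL^{-(B-1)/4}$.*

*Proof.* Note that $\tau/\epsilon^2\le L^{1-B}$. In case i), $n'$ is large and $n'\le n/4$. Applying Lemma 5 to the $O(L^2)$ pairs of sites gives $O(L^{5/2})$ intervals of the second kind.

Case ii) concerns the low blocks, where the wave is not a small perturbation. We replace $K_M$ by a matrix that depends algebraically on η.

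Let Π be the projection on $N\le M^2$. Let $A(\eta)$ be $\Pi K_M\Pi$, with $D^{\pm1}$ replaced by their Taylor polynomials in η of degree $M^2$. For real η this is a Hermitian matrix of size $O(M^3)$. From

$$\|X^k\Pi\|\le2^k(M^2+k)^{k/2}$$

two bounds follow. The Taylor error is $O(e^{-M})$, uniformly for bounded complex η. Also $\|e^{yX}\Pi\|\le C$ for real $|y|\le1/M$. Hence $\|A(\eta)\|\le CM^2$ in the complex $1/M$-neighbourhood of $I$.

The spectrum of $K_M$ is discrete, and an eigenvalue $E'$ relevant to case ii) has $|E'|\le\Omega+3$. By Lemma 1, its normalized eigenvector satisfies $\|(1-\Pi)v\|\le C_jM^{-j}$ for every $j$. So $\Pi v$ is an approximate eigenvector of $A(\eta)$, and for large $L$ the number $E'$ is within τ of an eigenvalue of $A(\eta)$. Thus $\Lambda_{n,m}$ is within 3τ of such an eigenvalue.

The matrix $\eta^2A(\eta)$ is a polynomial in η of degree at most $M^2$. Take the square-free part of its characteristic polynomial. Its discriminant is a nonzero polynomial in η. The degree of the discriminant is $O(M^8)$, because it is a product of $O(M^6)$ differences of roots, each $O(|\eta|^{M^2})$ at infinity.

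Remove from $I$ the points within $L^{-1/10}$ of a complex zero of the discriminant. These give the intervals of the first kind.

The remainder consists of $O(M^8)$ intervals. On each of them the eigenvalues of $A$ form $O(M^3)$ real analytic branches μ. Each branch extends holomorphically to the disc of radius $L^{-1/10}\le1/M$ about any point of the interval, and is bounded there by $CM^2$. Cauchy's estimate gives

$$|\partial_\eta^3\mu|\le CL^{0.32},\qquad|\partial_\eta^4\mu|\le CL^{0.42}.$$

For a high site, $|b|n^{1/2}\ge cL^{0.4}$ and $|b|n\ge cL^{0.9}$, because $\epsilon^2\ge L^{-1/10}$. Every branch is therefore slow relative to $n$. Lemma 5 gives $O(L\cdot M^{11}\cdot L^{1/2})$ further intervals of the second kind. ∎

**Lemma 7.** *If $\eta\notin\mathcal B_L$, every tempered solution with $|E|\le\Omega$ satisfies*

$$\min\Big\{\max_{|m|\le L/8}\|u_m\|,\ \max_{L\le|m|<2L}\|u_m\|\Big\}\le L^{-B}[u].\tag{20}$$

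*Proof.* If no block with $L\le|m|<2L$ is τ-resonant, then (16) and (19) bound the second maximum.

Otherwise $E$ is within τ of $\Lambda_{n,m}$ for a high site. Since $\eta\notin\mathcal B_L$, no block with $M\le|m|\le L/8$ is τ-resonant, and $\operatorname{dist}(E,\operatorname{spec}K_M)>\tau$. On those blocks, (16) and (19) give

$$\|u_m\|\le CL^{B+1}M^{-(Q-1)/5}[u]\le CL^{1-3B}[u].$$

The restriction $u'$ of $u$ to $|m|\le M$ satisfies

$$\|(K_M-E)u'\|\le|g|\left(\|u_{M+1}\|+\|u_{-M-1}\|\right).$$

Hence $\|u'\|\le CL^{1-2B}[u]$. For large $L$ these two estimates bound the first maximum. ∎

## V. Stability at arbitrary wave amplitude

We now prove Theorem 1. Given $s$ and $d$, choose

$$\theta=d/100,\qquad B=\max\{14,\ s+5,\ 2+12/d\}.$$

Choose $Q$ according to (19), and set $q=2Q$. Fix ε ≠ 0.

By Lemma 6, the sum of the $d$-th powers of the lengths of all covering intervals is at most

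$$C\sum_{L=2^k}\left(L^{8\theta-d/10}+L^{3-d(B-1)/4}\right)<\infty .$$

So the points that lie in infinitely many $\mathcal B_L$ form a set of Hausdorff dimension at most $d$. Fix η outside this set. Then (20) holds for all large $L$. In the rest of this section, constants may depend on η and ε.

A nonzero tempered solution has a nonzero block. For large $L$, the first maximum in (20) therefore exceeds $L^{-B}[u]$, so the second does not. Thus $\|u_m\|=O(\langle m\rangle^{-B})$, and $u$ is an eigenvector of $K$. By fact ii) of Sec. II, the spectral measure is carried by the countable set of eigenvalues. Hence $K$ and $U(T)$ are pure point.

Equation (20) also gives a bound that is uniform over the eigenvectors:

$$\|u_m\|\,\|u_{m'}\|\le C\langle m\rangle^{1-B}[u]^2\qquad\text{if }|m|\ge16|m'|.\tag{21}$$

It remains to pass from photon numbers to oscillator levels. Call $m$ *close to* $n$ if $C_1^{-1}\le\langle n\rangle/\langle m\rangle\le C_1$. For a sufficiently large $C_1$, Lemma 1 shows that for every $k$

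$$|\langle n|u_m\rangle|\le C_k(\langle n\rangle+\langle m\rangle)^{-k}[u]\qquad\text{unless $m$ is close to $n$}.\tag{22}$$

Put $p_j(n)=\sum_m|\langle n|u^j_m\rangle|$. Then $p_j(n)\le C\langle n\rangle^2[u^j]$.

Let $\langle n\rangle\ge32C_1^2\langle n'\rangle$, and expand $p_j(n)p_j(n')$ as a sum over $m$ and $m'$. There are $O(\langle n\rangle^2)$ terms in which $m$ is close to $n$ and $\langle m'\rangle\le\langle n\rangle/(32C_1)$. Equation (21) applies to each of them.

In every other term, either $m$ is not close to $n$, or $m'$ is not close to $n'$ and $\langle m'\rangle\ge c\langle n\rangle$. By (22), these terms sum to $O(\langle n\rangle^{-k})[u^j]^2$ for any $k$. Summing over $j$ with the help of (4), we obtain

$$\sum_jp_j(n)p_j(n')\le C\langle n\rangle^{3-B},\qquad\langle n\rangle\ge32C_1^2\langle n'\rangle.\tag{23}$$

For a given $j$, choose $n'$ with $p_j(n')\ne0$. Since $B\ge s+5$, Eq. (23) shows that $u^j(0)\in\mathcal H^s$. This proves assertion i).

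By Eq. (3), the right-hand side of (23) bounds both $|\langle n|U(t)|n'\rangle|$ and $|\langle n'|U(t)|n\rangle|$ for all $t$. Let $\Pi_k$ be the projection on $2^k\le N+1<2^{k+1}$, and choose $k_0$ with $2^{k_0}\ge32C_1^2$.

The operator $\sum_{|k-k'|\le k_0}\Pi_kU(t)\Pi_{k'}$ is uniformly bounded on $\mathcal H^s$, because $U(t)$ is unitary. The rest of $U(t)$, conjugated by $(N+1)^s$, has matrix elements at most $C\max(\langle n\rangle,\langle n'\rangle)^{-2}$. Its Hilbert–Schmidt norm is thus uniformly bounded. This proves assertion ii).

Countably many intervals $I$ cover $(0,\infty)$, so the second part of Theorem 1 follows. If Ω is irrational, condition (8) holds for every $Q$. For each integer $s$, the set where i) or ii) fails then has dimension at most $d$ for every $d>0$. The union of these sets over $s$ has dimension zero, and non-integer $s$ follow by interpolation. ∎

## VI. Stability of the ground state in a weak wave

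We first prove Theorem 2. Take $\theta=1/100$, $B=14$ and $\tau_0=|\epsilon|^{304p+2}$. Choose $Q$ satisfying (19) and $Q\ge404p+4$. Let $L_1$ be the smallest power of two with $L_1\ge|\epsilon|^{-50p}$. For small ε, every level is regular and $L_1\ge L_0$.

Two sets of η are removed.

i) The union of the $\mathcal B_L$ with $L\ge L_1$. By Lemma 6 its measure is at most $CL_1^{-1/50}\le C|\epsilon|^p$.

ii) The set where $|\Lambda_{n,m}-\lambda_0|\le2\tau_0$ for some site with $0<|m|\le L_1+Q$. By Lemma 3, $\lambda_0$ is slow relative to all $n\ge n_0$, after increasing $n_0$ independently of ε. By Lemma 5, the sites with $n\ge n_0$ contribute measure at most

$$CL_1^{3/2}(\tau_0/\epsilon^2)^{1/4}\le C|\epsilon|^p .$$

The finitely many sites with $n<n_0$ contribute nothing for small ε. For them $|n-m\Omega|\ge c$ by irrationality, while the shifts are $O(\epsilon^2)$.

Fix any remaining η. As in Sec. V, $K$ is pure point. Using the operator $G$ associated with the level $n=0$, put

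$$\tilde e=\sum_{j=0}^{Q-1}(-gG(\lambda_0)V)^je_0=e_0+O(\epsilon).$$

In $(K-\lambda_0)\tilde e$ the terms orthogonal to $e_0$ telescope. The component along $e_0$ is $\Sigma_0(\lambda_0)-\lambda_0=0$. Hence $\|(K-\lambda_0)\tilde e\|\le C|\epsilon|^Q$, which is much smaller than $\tau_0$.

It follows that the eigenvectors $u^j$ with $|E_j-\lambda_0|\le\tau_0$ satisfy $\sum_j\|u^j_0\|^2\ge1/2$. Comparison with (4) shows that one of them, $u$, has $\|u_0\|\ge c[u]$. It is normalized, so $[u]\le1$. We estimate its blocks in three ranges.

For $L\ge L_1$, the first maximum in (20) is larger than $L^{-B}[u]$. Therefore

$$\sum_{|m|\ge L_1}\|u_m\|\le CL_1^{1-B}\le C|\epsilon| .$$

The blocks with $Q<|m|<L_1$ are not $\tau_0$-resonant, by the removal of set ii). Lemma 4 gives

$$\sum_{Q<|m|<L_1}\|u_m\|\le C\tau_0^{-1}|\epsilon|^{Q-1}L_1^2\le C|\epsilon| .$$

On the blocks $|m|\le Q$, Eq. (17) gives $u=c_0e_0+O(\epsilon)$.

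Together these bounds show that $u(t)=c_0|0\rangle+O(\epsilon)$ uniformly in $t$, with $|c_0|=1+O(\epsilon)$. Since $U(t)u(0)=e^{-iEt}u(t)$,

$$\sup_t\big\|U(t)|0\rangle-e^{-iEt}|0\rangle\big\|\le C|\epsilon| .$$

The quantity $1-P_0(t)$ is the squared norm of the component of $U(t)|0\rangle$ orthogonal to $|0\rangle$. It is therefore at most $C\epsilon^2$. ∎

We now prove Theorem 3, which shows that a finite detuning alone does not ensure stability. If 2Ω is an integer, then $4\pi$ is a period of both the wave and the free motion. The Dyson expansion gives, in operator norm,

$$U(4\pi)=1-4\pi ig^jH_{\rm eff}+O(g^{j+1}),$$

with $H_{\rm eff}$ bounded and self-adjoint. Here $j=1$ for integer Ω. For half-integer Ω the first-order integral vanishes and $j=2$.

Hence $U(4\pi k)\to e^{-iyH_{\rm eff}}$ as $g\to0$ with $4\pi kg^j\to y$. It suffices to show that $|0\rangle$ is not an eigenvector of $H_{\rm eff}$, since then $|\langle0|e^{-iyH_{\rm eff}}|0\rangle|<1$ for small $y\ne0$.

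For integer $\Omega=r$, we have $\langle r|H_{\rm eff}|0\rangle=\langle r|D|0\rangle\ne0$.

For $\Omega=r/2$ with $r$ odd, $\langle r|H_{\rm eff}|0\rangle=-\langle r|D(N-\Omega)^{-1}D|0\rangle$. Insert the kernel $\gamma_1$ of Sec. III and use

$$\langle r|De^{-itN}D|0\rangle=\frac{(i\eta)^r}{\sqrt{r!}}\,(1+e^{-it})^r\,e^{-\eta^2(1+e^{-it})}.$$

The matrix element is then a nonzero multiple of

$$\int_0^{2\pi}\cos^r(t/2)\,\exp(-\eta^2e^{-it})\,dt .$$

This is an entire function of $\eta^2$. Its derivative at zero has imaginary part $2\int_0^{2\pi}\cos^{r+1}(t/2)\sin(t/2)\,dt>0$. So it vanishes only on a discrete set. ∎

In conclusion, a monochromatic wave of any strength and any irrational frequency cannot heat the quantum oscillator without bound, apart from a set of Lamb–Dicke parameters of dimension zero. In particular, $\sup_t|\langle n|U(t)|0\rangle|$ decays faster than any power of $n$. The spreading of the QE states found in Ref. [1] at large ε thus saturates. In a weak wave, the stability of the QGS proposed there holds for all times in the sense of Theorem 2, and it fails at half-integer frequencies. The proofs do not give a useful numerical value for the saturation energy, and they do not decide whether the exceptional set in Theorem 1 is empty. Rational frequencies with small denominators are not covered by the energy bound.
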